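\documentclass[10pt,journal,compsoc,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\begin{document}

\title{Ancilla-Free Quantum Arithmetic Operations of Quasi-Linear Size, with and without Intermediate Qutrits, and an Application to Derivative Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arithmetic accounts for much of the cost of quantum algorithms such as derivative pricing. Saha et al.\ lowered this cost by a constant factor by passing each Toffoli gate through an intermediate qutrit. Apart from the adder, their circuits are at least quadratic in the word length $n$, and they keep their work registers. In this article, we give qutrit circuits that use no wire outside the input and output registers. They need $O(n\log n)$ gates for multiplication, division and square root, and $O(n\log^3 n)$ gates for the exponential and the arcsine to $n$ bits. Polylogarithmic depth costs one further factor $\log\log n$. When the output register starts at zero and the operands lie in a normalized range, the same bounds hold on qubits alone. We also give an ancilla-free qubit circuit that adds a product to an arbitrary register, with $O(n\log^2 n\,(\log\log n)^3)$ NOT, CNOT and Toffoli gates and polylogarithmic depth. The best earlier ancilla-free multiplier has $O(n^{1+\epsilon})$ gates and uses arbitrary-angle rotations. As an application, the payoff angle of a fixed derivative contract can be computed without intermediate registers. All the improvements are asymptotic.
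\end{abstract}

\section{Introduction}

Whether a quantum speedup survives compilation often depends on the arithmetic inside the algorithm. Derivative pricing is a well-studied case: every step of amplitude estimation evaluates products, exponentials, a square root and an arcsine \cite{chak}.

Saha, Chatterjee, Chattopadhyay and Chakrabarti \cite{saha} rebuilt these operations with the qutrit Toffoli decomposition of Gokhale et al.\ \cite{gokhale}. This removes the ancillas used inside each Toffoli gate, but leaves the arithmetic algorithms unchanged. Faster algorithms exist, and their reversible versions normally need a large workspace. The main exception is the multiplier of Kahanamoku-Meyer and Yao \cite{kmy}, with no ancilla and $O(n^{1+\epsilon})$ gates for each fixed $\epsilon>0$.

The goal of this article is to obtain quasi-linear size, polylogarithmic depth and zero ancillas together, for all the operations of \cite{saha}. To our knowledge, among those operations this was known only for addition and subtraction. Our contributions are the following.

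\begin{itemize}
\item With intermediate qutrits and no ancilla, multiplication, division and square root take $O(n\log n)$ gates. The exponential and the arcsine take $O(n\log^3n)$ gates (Theorem~\ref{main}).
\item For normalized operands and an output register that starts at zero, the qutrits can be removed at the same asymptotic gate count (Theorem~\ref{zero}).
\item The multiply-and-add unitary of \cite{kmy} has an exact ancilla-free qubit circuit with $n(\log n)^{2+o(1)}$ classical reversible gates and depth $(\log n)^{3+o(1)}$ (Theorem~\ref{mac}).
\end{itemize}

Section~\ref{pricing} reviews derivative pricing and the known arithmetic circuits. Section~\ref{qutrits} gives the qutrit constructions and Section~\ref{qubits} the qubit constructions. Section~\ref{resources} collects and compares the resources, Section~\ref{errors} considers errors, and Section~\ref{conclusion} concludes.

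\section{Derivative Pricing}\label{pricing}

The price of a derivative is the expectation of its discounted payoff over paths $\omega$ of the underlying assets. The re-parameterization method of \cite{chak} loads independent Gaussian samples, maps them affinely to log-returns, and exponentiates to obtain prices. It then evaluates the payoff $\tilde f(\omega)$, rescaled to $[0,1]$, and the angle
\begin{equation}\label{angle}
\delta(\omega)=\arcsin\sqrt{\tilde f(\omega)}.
\end{equation}
A rotation by this angle, followed by amplitude estimation, gives the price. We are concerned with the arithmetic between the samples and \eqref{angle}.

\subsection{Quantum Arithmetic Operations}

Numbers are $n$-bit integers or $n$-bit fixed-point values with $p$ integer bits.

\paragraph*{Addition/Subtraction}
Baker, Duckering and Chong \cite{baker} obtained logarithmic depth without ancillas by compressing idle qubits into qutrits. Nie et al.\ \cite{adder} have since reached linear size and logarithmic depth on qubits alone. This is optimal, so we do not improve addition.

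\paragraph*{Multiplication}
The count in \cite{saha} is $\frac92n^2+9np+\frac92n-9p^2+9p$ two-qutrit gates. Faster multipliers based on the Fourier transform use at least linearly many ancillas \cite{zalka,niess}. The ancilla-free bound $O(n^{1+\epsilon})$ of \cite{kmy} was recently extended to in-place multiplication \cite{halpenny}. Classically, Morrison Orozco, Sheffield and Williams \cite{msw} multiply in time $n^{1+o(1)}$ with $O(\log n)$ clean bits and a separate borrowed memory.

\paragraph*{Division and Square Root}
Digit-by-digit circuits have quadratic size \cite{saha,division}. Newton iteration over a fast multiplier is subquadratic, but has been implemented with clean workspace, for example in \cite{liu}.

\paragraph*{Exponential and Arcsine}
The circuits in \cite{saha} follow \cite{haner} and use $\Omega(kn^2)$ gates for piecewise polynomials of degree $k$. Quantum CORDIC gives $n$ bits of the arcsine with $O(n^2)$ gates on $O(n)$ qubits \cite{cordic}. Brent's algorithms \cite{brentagm} cost as much as $O(\log n)$ multiplications, but their direct reversible versions have superlinear workspace.

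\subsection{Circuit Model and Known Tools}

Connectivity is all-to-all. An \emph{NCT circuit} consists of NOT, CNOT and Toffoli gates on qubits. A \emph{qutrit circuit} consists of one- and two-qutrit gates and has binary input and output, as in \cite{saha}. A circuit is \emph{ancilla-free} if its only wires are the input and output registers. A \emph{work wire} starts and ends in $\ket0$. A \emph{borrowed wire} starts in an unknown state and is restored. Our circuits permute basis states, so it suffices to verify them on basis states. Throughout, $n$ is sufficiently large.

Multiplication has Boolean circuits of size $O(n\log n)$ \cite{hvdh}. It also has circuits of size $O(n\log n\log\log n)$ and depth $O(\log n)$ \cite{ss,wegener}. We write $M(n)$ for either size function. Gate counts in terms of $M$ hold for both choices, and the accompanying depth bounds refer to the second.

We use the following known results.
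\begin{enumerate}
\item[(K1)] A Boolean circuit for $F$ of size $S$ and depth $\Delta$ gives an NCT circuit for $\ket{x,z}\mapsto\ket{x,z\oplus F(x)}$ with $O(S)$ gates and work wires and depth $O(\Delta+\log S)$ \cite{bennett,hkp}. If $F^{-1}$ has such a circuit too, $F$ can be applied in place at the same cost.
\item[(K2)] A Toffoli gate on binary values takes three two-qutrit gates \cite{gokhale}. A qutrit circuit of constant size stores three bits in two qutrits and leaves the third wire in $\ket0$ \cite{baker}.
\item[(K3)] Adding one $\ell$-bit register to another modulo $2^\ell$ takes $O(\ell)$ NCT gates, depth $O(\log\ell)$ and no ancilla \cite{adder}. With one borrowed wire, the same bounds hold for incrementing a register, for complementing it under one control, and for an $\ell$-controlled NOT \cite{vandaele}. To control an increment, attach the control as the lowest bit and flip it afterwards.
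\item[(K4)] The Toffoli ladder $e_i\gets e_i\oplus\pi_ie_{i-1}$, for $i=1,\dots,\ell$ in turn, takes $O(\ell\log\ell)$ NCT gates, depth $O(\log^2\ell)$ and no ancilla \cite{remaud}.
\end{enumerate}

\section{Quantum Arithmetic Operations with Intermediate Qutrits}\label{qutrits}

Compression frees only a fixed fraction of the wires. We therefore show that each operation can be performed in an arbitrarily small fraction of $n$ work wires.

\subsection{Workspace from Intermediate Qutrits}

A \emph{task} assigns one or more acceptable outputs of $O(n)$ bits to each admissible input of $O(n)$ bits. Several outputs are allowed so that approximations are covered.

\begin{definition}
A \emph{streamed circuit} for a task is an NCT circuit $\ket{x,z,0}\mapsto\ket{x,z\oplus F(x),0}$, with $F(x)$ acceptable for every admissible $x$, that touches $x$ only through $O(1)$ reads and $z$ only through $O(1)$ writes. A \emph{read} is a layer of CNOTs from input wires to work wires. A \emph{write} is a layer of CNOTs from work wires to output wires.

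The task is \emph{lean with cost $G$} if, for every fixed $\epsilon>0$, it has a streamed circuit with at most $\epsilon n$ work wires and $O(G(n))$ gates. The implied constants and the function $F$ may depend on $\epsilon$.
\end{definition}

Here $G(n)$ is always $M(n)$ or $M(n)\log^2n$. Deleting CNOTs from the writes restricts a streamed circuit to any chosen output bits. Taking $\epsilon=1$ gives an ordinary subroutine with linear workspace.

The first lemma is the recomputation argument familiar from space-bounded complexity.

\begin{lemma}\label{compose}
Streamed circuits for $E$ and $F$ with $w_1$ and $w_2$ work wires give a streamed circuit for $F\circ E$ with $w_1+w_2$ work wires. Its size and depth are within a constant factor of the respective sums. In particular, a fixed formula in lean tasks of cost $G$ is lean with cost $G$.
\end{lemma}
\begin{proof}
A read in the circuit for $F$ should XOR certain bits of $E(x)$ into work wires. Replace it by the circuit for $E$, restricted to those bits and writing to those wires. There are $O(1)$ replacements, and they share the same $w_1$ wires. Several arguments are concatenated by running their circuits in turn.
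\end{proof}

We shall prove leanness in the following way. For each large fixed integer $h$, we give a streamed circuit with $O(n/h)$ work wires, \emph{where this constant does not depend on $h$}. We then show that a lean task, which may depend on $h$, turns its output and the original input into an acceptable result. Lemma~\ref{compose} finishes the argument. We write $O_h$ when a constant depends on $h$.

\begin{theorem}\label{compress}
A lean task of cost $G$ with at least $n$ input wires has an ancilla-free qutrit circuit with $O(G(n))$ gates for $\ket{x,z}\mapsto\ket{x,z\oplus F(x)}$. The same holds for $\ket{x,z}\mapsto\ket{x,z+F(x)\bmod 2^\ell}$, where $z$ has $\ell=O(n)$ bits. The depth is that of a streamed circuit, up to a constant factor and an additive $O(\log n)$.
\end{theorem}
\begin{proof}
Compress the input in triples by (K2). This frees at least $\lfloor n/3\rfloor$ wires. Use $\lfloor n/7\rfloor$ of them as work wires and as many again as spares.

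Run a streamed circuit with $\epsilon=1/14$, decomposing its Toffoli gates by (K2). A read touches at most $\lfloor n/7\rfloor$ triples. Decompress these with the spares, perform the read, and compress them again. This costs $O(n)$ gates and constant depth per read. At the end, decompress the input.

For the sum, cut $F(x)$ into a fixed number of sufficiently short blocks and treat them in turn. Write a block into work wires. Compute the carry out of its sum with the matching segment of $z$. Under the control of this carry, increment the part of $z$ above the segment, and then uncompute the carry. Add the block to the segment by (K3), and erase the block by writing it again.
\end{proof}

\subsection{Quantum Adder and Multiplier}

\begin{lemma}\label{basic}
The following are lean with cost $M$: constants, fixed shifts and rearrangements of bits, bitwise logic, addition, subtraction, comparison, isolating the leading $1$, and $q\mapsto2^q$ for $0\le q=O(n)$.
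\end{lemma}
\begin{proof}
Cut the strings into $O(h)$ blocks of $\lceil n/h\rceil$ bits. Each output block depends on $O(n/h)$ input bits and at most one state bit, such as a carry. A Boolean circuit of size $O(n/h)$ and depth $O(\log n)$ gives this block and the next state bit. Process the blocks in order by (K1), keeping only the state bits. To erase those, run the process backwards without its writes.
\end{proof}

The next proof begins with one level of the Sch\"onhage--Strassen algorithm \cite{ss}. Reversible transforms were used for multiplication by Zalka \cite{zalka}.

\begin{proposition}\label{mul}
Multiplication is lean with cost $M$.
\end{proposition}
\begin{proof}
We first use $O(n)$ work wires. Let $r=\Theta(\sqrt n)$ be a power of two with $r^2\ge n$, and cut each operand into $r$ digits of $r$ bits. The coefficients of the convolution of the digit strings are below $r2^{2r}<2^{3r}$. They can therefore be computed modulo $2^{3r}+1$. In this ring $8^r=-1$ and $2$ is a unit, so there is a radix-2 Fourier transform of length $2r$ with root $8$.

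Each butterfly $(u,v)\mapsto(u+8^jv,u-8^jv)$ is invertible. It and its inverse consist of fixed shifts and modular additions, of size $O(r)$ and depth $O(\log r)$. By (K1), the transform runs in place with $O(n\log n)$ gates, $O(n)$ wires and depth $O(\log^2n)$.

Transform both operands and compute the $2r$ pointwise products into a third array by (K1). Each product needs $O(M(r))$ gates and work wires. In $O(M(r)/r)$ batches, they fit into $O(n)$ wires, and together they take $O(rM(r))=O(M(n))$ gates.

Apply the inverse transform to the third array. Coefficients whose indices agree modulo $3$ occupy disjoint bit positions in the product, so the product is a sum of three integers. Copy out this sum and uncompute.

Now cut each operand into $h$ blocks. For each of the $h^2$ pairs of blocks, read the pair, multiply as above, write the product to its own output position, and uncompute. This uses $O(n/h)$ work wires. Adding the $h^2$ shifted products is lean by Lemmas~\ref{compose} and~\ref{basic}.
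\end{proof}

Multiplication by a bit gives conditional selection, so signs and case distinctions are lean as well.

\subsection{Quantum Divider and Square Root}

We use Newton iteration with doubling precision \cite{brent}. The early iterates are stored, and the last few are recomputed when needed.

\begin{lemma}\label{newton}
Let $z_0$ depend on $O(1)$ leading bits of $x$. Let $z_{j+1}$ be obtained from $z_j$ and $O(2^j)$ leading bits of $x$ by a task that is lean with cost $G$ at size $2^j$. If $2^J=\Theta(n)$, computing $z_J$ is lean with cost $G$.
\end{lemma}
\begin{proof}
Put $r=\lceil\log_2h\rceil$. Read $O(n/h)$ leading bits of $x$, and compute and keep $z_0,\dots,z_{J-r}$. Their lengths grow geometrically, so this takes $O(n/h)$ work wires and $O(G(n))$ gates. Write $z_{J-r}$ and uncompute. The remaining $r$ steps form a fixed composition of lean tasks.
\end{proof}

\begin{proposition}\label{div}
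Integer division with remainder and the integer square root are lean with cost $M$.
\end{proposition}
\begin{proof}
For $a\in[1/4,1)$, consider $z\mapsto z(3-az^2)/2$. It maps $a^{-1/2}(1+\eta)$ to $a^{-1/2}(1-\frac32\eta^2-\frac12\eta^3)$. Suppose $|\eta|\le2^{-k}$ with $k\ge3$, so that $z\le9/4$. Truncating $a$ and the result to $2k+3$ fractional bits changes the result by at most
\[
(z^3/2+1)2^{-2k-3}<2^{-2k}.
\]
The new relative error is thus below $2^{-(2k-2)}$. Starting from a fixed table, step $j$ reaches $k=2^j+2$. By Lemma~\ref{newton}, approximating $a^{-1/2}$ is lean.

Let $X$ and $Y\ge1$ be $n$-bit integers, and write $Y=4^ea$ with $a\in[1/4,1)$. Taking the OR of the two bits of each base-4 digit of $Y$ and isolating the leading $1$ gives $2^{e-1}$. Reversing this string gives $2^{-e}$ in fixed point. Scaling by $2^{\pm e}$ is then a multiplication.

Let $z$ approximate $a^{-1/2}$ with relative error at most $2^{-n-4}$. Then $Xz^24^{-e}$ is within $1/2$ of $X/Y$, and $az2^e$ is within $1/2$ of $\sqrt Y$. Each integer part is one of three candidates, and exact multiplications and comparisons select it. The remainder takes one more multiplication and a subtraction. A comparison handles $\sqrt0$.
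\end{proof}

The fixed-point versions follow by fixed shifts.

\subsection{Quantum Exponential and Arcsine}

For $\sigma=1$ let $A=\operatorname{artanh}$, and for $\sigma=-1$ let $A=\arctan$. Then $A(t)=\sum_{k\ge1}\chi_kt^k/k$ with $\chi_k\in\{0,\pm1\}$, and $4/5\le A'\le4/3$ on $[0,1/2]$. Put $t\ominus u=(t-u)/(1-\sigma tu)$. For $0\le u\le t\le1/2$,
\begin{equation}\label{law}
A(t\ominus u)=A(t)-A(u),\qquad 0\le t\ominus u\le\min\{t,\tfrac43(t-u)\}.
\end{equation}

We adapt Brent's bit-burst method with binary splitting \cite{brent}. Its known low-space versions are irreversible and have linear space bounds \cite{yakhontov,mezzarobba}. We need a fraction of the space of a single operand. To get it, we let the precision grow by a factor of about $1+1/h$ per stage instead of $2$, which keeps every required power of a numerator short. We also stop the argument reduction after about $n/h^3$ bits.

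\begin{proposition}\label{atan}
Approximating $A(t)$ to within $2^{-n}$, for $|t|\le1/2$, is lean with cost $M(n)\log^2n$.
\end{proposition}
\begin{proof}
Since $A$ is odd, assume $t\ge0$. Fix a large $h\ge6$ and put $\lambda=\lceil\log_2n\rceil$. Let $s_0=h$ and $s_j=s_{j-1}+\lfloor s_{j-1}/h\rfloor$. Stop at the first $J$ with $S:=s_J\ge n/h^3$. The ratios $s_j/s_{j-1}$ lie in $[1+1/(2h),1+1/h]$, so
\begin{equation}\label{growth}
J=O_h(\lambda),\qquad S\le2n/h^3,\qquad\sum_{i\le j}s_i\le3hs_j.
\end{equation}

\emph{Step 1: argument reduction.}
Let $\tau_0$ be $t$ truncated to $S$ fractional bits. For $0\le j\le J$, define
\[
a_j=\lfloor2^{s_j}\tau_j\rfloor,\qquad u_j=a_j2^{-s_j},\qquad\tau_{j+1}=\tau_j\ominus u_j.
\]
By \eqref{law}, all $\tau_j$ lie in $[0,1/2]$ and $\tau_{j+1}<2^{1-s_j}$. Hence, for $j\ge1$,
\begin{equation}\label{short}
a_j<2^{1+s_j-s_{j-1}}\le2^{2s_j/h},\qquad u_j\le2^{-s_j/2}.
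\end{equation}

We do not store $\tau_1,\tau_2,\dots$. Instead, put $P_0=0$, $R_0=1$ and
\[
P_{j+1}=2^{s_j}P_j+a_jR_j,\qquad R_{j+1}=2^{s_j}R_j+\sigma a_jP_j.
\]
The addition law for $A$ gives, by induction,
\[
A(P_j/R_j)=\sum_{i<j}A(u_i)=A(\tau_0)-A(\tau_j),\qquad 0\le P_j/R_j\le\tau_0,\qquad 0<R_{j+1}\le2^{s_j+1}R_j.
\]
By \eqref{growth}, $P_{j+1}$ and $R_{j+1}$ have $O(hs_j)$ bits. All the $a_j,P_j,R_j$ together therefore occupy $O(h^2S)=O(n/h)$ wires. Moreover,
\[
\tau_j=\frac{\tau_0R_j-P_j}{R_j-\sigma\tau_0P_j},
\]
so $a_j$ is found by one integer division on $O(hS)$ bits. We compute and keep all these integers, using $O_h(M(n)\lambda)$ gates.

With $\rho=t\ominus(P_{J+1}/R_{J+1})$, we have
\begin{equation}\label{split}
A(t)=\sum_{j=0}^JA(u_j)+A(\rho).
\end{equation}
Here $A(\rho)=A(t)-A(\tau_0)+A(\tau_{J+1})\le4\cdot2^{-S}$, so $0\le\rho\le5\cdot2^{-S}$. The Taylor polynomial of the fixed degree $2h^3$ gives $A(\rho)$ to within $O_h(2^{-2n})$.

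\emph{Step 2: short integers times classical constants.}
Fix $j\ge1$ and write $s,a,u$ for $s_j,a_j,u_j$. By \eqref{short}, the terms of $A(u)$ beyond index $T=\lceil4n/s\rceil$ contribute at most $2^{-2n}$.

Let $g$ be the largest power of two not exceeding $\max\{1,n/(h\lambda(s+\lambda))\}$. Cover $1,\dots,T$ by consecutive intervals of length $g$. There are $O_h(\lambda+\lambda^2/s)$ intervals, and every index in them is at most $6n/s\le n$.

For any interval $I=[\alpha,\beta)$ of such indices, define the integers
\[
Q_I=\prod_{k\in I}k,\qquad N_I=\sum_{k\in I}\chi_k\frac{Q_I}{k}\,a^{k-\alpha}2^{s(\beta-1-k)}.
\]
They have $O(|I|(s+\lambda))$ bits, and
\begin{equation}\label{term}
\sum_{k\in I}\frac{\chi_ku^k}{k}=W\gamma,\qquad W=a^\alpha N_I,\qquad\gamma=\frac1{Q_I2^{s(\beta-1)}}.
\end{equation}
The number $\gamma$ does not depend on the input. If $I$ has halves $I'$ and $I''$ of length $\ell$, in this order, then
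\[
N_I=Q_{I''}2^{s\ell}N_{I'}+Q_{I'}a^\ell N_{I''}.
\]

Evaluate this recursion for one interval of length $g$, keeping all levels. If $g=1$, then $N_I=\chi_\alpha$. Otherwise there are at most $\lambda+1$ levels, each with $O(g(s+\lambda))=O(n/(h\lambda))$ bits, including copies of the powers $a^\ell$. This takes $O(n/h)$ wires and $O(M(n))$ gates.

By \eqref{short}, $a^\alpha<2^{12n/h}$. In square-and-multiply, the length bounds of the intermediate powers grow geometrically, so all of them can be kept in $O(n/h)$ wires. Thus $W$ has $O(n/h)$ bits and is computed with $O(n/h)$ wires and $O(M(n))$ gates.

For $j=0$, write $A(u_0)=\sum_v[a_0=v]\,A(v2^{-h})$, with $0\le v\le2^{h-1}$. These terms also have the form $W\gamma$. Since $\sum_j1/s_j=O_h(1)$, we obtain
\begin{equation}\label{sum}
\sum_{j=0}^JA(u_j)=\sum_{\nu=1}^LW_\nu\gamma_\nu+O_h(\lambda2^{-2n}),\qquad L=O_h(\lambda^2).
\end{equation}
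The $\gamma_\nu\in[0,1)$ are classical constants. Also $|W_\nu|<2^m$, where $m=\lceil Cn/h\rceil$ for an absolute constant $C$. Take $h$ large enough that $m\le n$.

\emph{Step 3: summation by blocks.}
Let $K=\lceil3n/m\rceil=O(h)$. Truncate $\gamma_\nu$ to $\sum_{i=1}^K\gamma_{\nu,i}2^{-im}$, with $m$-bit integers $\gamma_{\nu,i}$. This changes \eqref{sum} by at most $L2^{-2n}$.

Each integer $V_i=\sum_\nu W_\nu\gamma_{\nu,i}$ has $O(m)$ bits. Accumulate it in one register: for each $\nu$, compute $W_\nu\gamma_{\nu,i}$, add it, and uncompute it. Write $V_i$ and reverse the accumulation. After doing this for every $i$, write $P_{J+1}$ and $R_{J+1}$ and reverse Step 1. This is a streamed circuit with $O(n/h)$ work wires and $O_h(M(n)\lambda^2)$ gates.

It remains to add $\sum_iV_i2^{-im}$ to the Taylor polynomial in $\rho$. For fixed $h$, this sum is a quotient of two $O_h(n)$-bit integers. They are given by a fixed number of additions, shifts and multiplications of $t$, $P_{J+1}$, $R_{J+1}$ and the $V_i$. Rounding the quotient to $n+1$ fractional bits is lean by Propositions~\ref{mul} and~\ref{div}. By \eqref{split}, the total error is at most $2^{-n-1}+O_h(\lambda^22^{-2n})<2^{-n}$.
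\end{proof}

\begin{proposition}\label{elem}
In any $n$-bit fixed-point format, computing $e^x$ or $\arcsin\sqrt x$ with error below one unit in the last place is lean with cost $M(n)\log^2n$. The admissible inputs are those whose true value lies in the range of the format.
\end{proposition}
\begin{proof}
Two applications of the half-angle formula give
\[
\arcsin\sqrt x=4\arctan\frac{v}{1+\sqrt{1+v^2}},\qquad v=\frac{\sqrt x}{1+\sqrt{1-x}}.
\]
The argument of the arctangent is at most $\sqrt2-1<1/2$. The roots $\sqrt x$ and $\sqrt{1-x}$ have exact arguments, and every later operation has bounded derivatives. So $O(1)$ guard bits suffice, and Lemma~\ref{compose} applies.

Next, $\ln z=2\operatorname{artanh}\frac{z-1}{z+1}$ is lean on $[1/2,2]$. For $|x|\le1/2$, iterate $z\mapsto z(1+x-\ln z)$. Suppose $z=e^x(1+\eta)$ with $|\eta|\le2^{-k}$ and $k\ge3$. Then $z\in[1/2,2]$, and the new relative error is
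\[
|(1+\eta)(1-\ln(1+\eta))-1|\le\eta^2.
\]
Errors of $2^{-2k-3}$ in $x$, in $\ln z$ and in the result add less than $2^{-2k}$. The precision again goes from $k$ to at least $2k-2$, so Lemma~\ref{newton} applies.

For general $x$, output $0$ if $x<-n$. Otherwise admissibility gives $|x|\le n$. Compute an integer $q$ within $0.6$ of $x/\ln2$, so that $|q|\le2n$ and $|x-q\ln2|<0.42$. Evaluate $e^{x-q\ln2}$ with relative error $2^{-n-3}$. Multiply by $2^{q+2n}$, shift by $2n$ places, and round to the nearest value of the format.
\end{proof}

\section{Quantum Arithmetic Operations without Qutrits}\label{qubits}

\subsection{Output Registers That Start at Zero}

Giorgi, Grenet and Roche \cite{ggr} used the unwritten part of the output as a shrinking workspace for polynomial multiplication. We apply this idea to real functions by writing the low bits first. The high bits need less precision, and hence less workspace.

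\begin{theorem}\label{zero}
Let $f$ be a H\"older continuous function from a box with dyadic corners in $[0,1]^r$ to $[0,1]$, with $r$ fixed. Suppose that approximating $f$ to within $2^{-n}$ is lean with cost $G$. Consider a lean task of cost $G$ whose acceptable outputs are $N$-bit integers within $1$ of $2^Nf(x)$, where $N=\Theta(n)$. Then some ancilla-free NCT circuit with $O(G(n))$ gates maps $\ket{x,0}$ to $\ket{x,F(x)}$, with $F(x)$ acceptable.
\end{theorem}
\begin{proof}
Run a streamed circuit for the task with the top $\lfloor N/2\rfloor$ output wires as its workspace, restricted to writing the other bits. This fixes $F$. Let $Y_k$ be the integer formed by the top $k$ bits of $F(x)$.

Suppose the top $k\le N/2$ wires are zero and the others are correct. By H\"older continuity, an integer $Z$ with $|Z-2^{k+3}f(x)|\le1$ can be computed from $O(k)$ leading bits of the arguments. This task is lean at size $k$.

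We also have $|Y_{k+3}-2^{k+3}f(x)|\le2$, and so $|Y_{k+3}-Z|\le3$. The three lowest bits of $Y_{k+3}$ are already written. They select $Y_{k+3}$ among the seven candidates $Z-3,\dots,Z+3$. Hence the exact value $Y_k$ is a lean function, at size $k$, of $O(k)$ available wires.

Run its streamed circuit with the top $\lfloor k/2\rfloor$ wires as workspace, writing only the next $\lceil k/2\rceil$ bits. This halves $k$. When $k$ is below a fixed constant, the missing bits are functions of $O(1)$ wires. Write them with multi-controlled NOTs, borrowing one other wire. The gate counts form a geometric sum, which is $O(G(n))$.
\end{proof}

On $[0,1)$, the theorem applies to the exact $2n$-bit product $xy$, to $x/(2y)$ with $y\ge1/2$, and to $\sqrt x$, $e^x/4$ and $\frac12\arcsin\sqrt x$. Each of these is H\"older continuous with exponent $1/2$.

\subsection{Quantum Multiplier with an Arbitrary Output Register}

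When the output register is arbitrary, no wire has a known value, and all workspace must be borrowed. We first convert the ability to XOR a number into the ability to add it. The halving recursion and the conditional complement come from the constant adder of H\"aner, Roetteler and Svore \cite{hrs}. Here the addend is quantum and is never stored.

\begin{lemma}\label{xor}
Let $v$ be an $\ell$-bit integer determined by wires outside a register $z$ of length $|z|$. Suppose a circuit $\mathcal C$ XORs $v$ into any chosen register, uses that register only as a target, and restores all other wires. Then $z\gets z\pm v\bmod2^{|z|}$ takes $O(\log\ell)$ calls to $\mathcal C$, $O(|z|+\ell\log^2\ell)$ other NCT gates, and $O(\ell)$ further borrowed wires.
\end{lemma}
\begin{proof}
Deleting gates restricts $\mathcal C$ to any subset of the bits of $v$. We may therefore assume $\ell\le|z|$. Subtraction is the inverse of addition.

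Let $L$ be an interval of bit positions and $H$ an interval just above it. Let $c$ be the carry out of $z_L+v_L$. We show how to add $c$ to $z_H$. The carry recurrence gives
\[
c=\Lambda(z_L\oplus v_L,\ z_L\wedge v_L),\qquad\Lambda(\pi,e)=\bigoplus_ie_i\prod_{j>i}\pi_j.
\]
Borrow a bit $d$ and two registers $e,e'$ of length $|L|$. Consider two procedures.
\begin{enumerate}
\item[(i)] XOR $v_L$ into $z_L$, and apply the ladder (K4) to $e$ with the bits of $z_L$ as the $\pi_i$. XOR the last bit of $e$ into $d$, and undo the first two steps. This XORs $\Lambda(z_L\oplus v_L,e)$ into $d$.
\item[(ii)] Twice in succession, XOR $z_L\wedge e'$ into $e$ and then XOR $v_L$ into $e'$. This XORs $z_L\wedge v_L$ into $e$ and restores $e'$.
\end{enumerate}
Since $\Lambda$ is linear in $e$, the sequence (i), (ii), (i), (ii) performs $d\gets d\oplus c$ and restores everything else.

Now complement $z_H$ if $d=1$, subtract $d$ from $z_H$, XOR $c$ into $d$, add $d$ to $z_H$, XOR $c$ into $d$, and complement $z_H$ if $d=1$. The four middle steps add $(d\oplus c)-d=(-1)^dc$. The complements correct the sign. So $z_H$ increases by $c$, with $O(1)$ calls to $\mathcal C$.

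Apply this first with $L$ the lowest $\ell$ positions and $H$ the rest of $z$. It remains to add $v$ to $z_L$ modulo $2^\ell$. Split $L$ into halves, pass the carry from the lower half to the upper, and recurse on both halves. Single bits need only an XOR. The intervals at one level are disjoint, so they run in parallel and share their calls to $\mathcal C$. There are $O(\log\ell)$ levels, each with $O(\ell\log\ell)$ other gates.
\end{proof}

A \emph{word} is a $w$-bit register with arithmetic modulo $2^w$. A \emph{word product} is the operation $g\gets g+g'g''$ on three words. Call a vector \emph{addable} if some circuit adds it, word by word, to an arbitrary register and restores all other wires.

The next lemma uses the cancellation technique of catalytic computation \cite{benor,buhrman}. Related in-place and catalytic polynomial products appear in \cite{dumas,msw}.

\begin{lemma}\label{conv}
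Let two vectors of $N$ words be addable. For some $\kappa=O(\log N)$ independent of $w$, their convolution multiplied by $2^\kappa$ is addable. The circuit uses $O(1)$ calls to the two given circuits, $O(N\log N\log\log N)$ word additions, $O(N\log N)$ word products and $O(N)$ further borrowed words.
\end{lemma}
\begin{proof}
We use two rules.

(a) Suppose a network of $S$ additions and subtractions computes a linear map $\mathcal L$. Then $\mathcal L(g)$ is addable for a stored vector $g$, with $O(S)$ word additions and borrowed words. Give each node a borrowed word. In topological order, add or subtract its predecessors into it. Add the output nodes to the target and undo the network. The target gains $\mathcal L(g)$ plus a linear function of the borrowed words. Repeat without the edges from $g$, this time subtracting from the target, to cancel that function.

(b) For linear $\mathcal L$ and bilinear $\mathcal B$,
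\begin{align*}
\mathcal L(v)&=\mathcal L(g+v)-\mathcal L(g),\\
\mathcal B(v,v')&=\mathcal B(g+v,g'+v')-\mathcal B(g+v,g')-\mathcal B(g,g'+v')+\mathcal B(g,g').
\end{align*}
Take $g,g'$ to be borrowed registers. If the value of such a map is addable for stored arguments, it is then addable for addable arguments, with $O(1)$ calls to each circuit involved.

Now take the Sch\"onhage--Strassen algorithm for polynomials \cite[Sec.~8.3]{gathen} and omit its divisions by $2$. It computes $2^\kappa$ times the convolution over $\mathbb Z$, with $\kappa=O(\log N)$. It consists of a linear network on each operand, one layer of $O(N\log N)$ products, and a final linear network. The networks have $O(N\log N\log\log N)$ additions and subtractions, bounded fan-out and depth $O(\log N)$. Rules (a) and (b) prove the lemma, except that they borrow $O(N\log N\log\log N)$ words.

To borrow fewer, look at the outermost level of that algorithm. It performs radix-2 transforms of length $\Theta(\sqrt N)$ on blocks of $\Theta(\sqrt N)$ words, independent recursive products of blocks, signed permutations of words, and a final sum of overlapping blocks. Cut each transform at its middle layer. Each half is a disjoint union of networks on $O(N^{3/4})$ words.

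The algorithm is now a fixed number of stages, each with $O(N)$ inputs and outputs. Each stage is a disjoint union of linear or bilinear pieces of size $O(N^{3/4}\log N)$. Implement the pieces by (a) and (b), in $O(\log N\log\log N)$ batches that share $O(N)$ borrowed words. Join the stages by (b), which costs a constant factor.
\end{proof}

\begin{theorem}\label{mac}
For $n$-bit $x,y$ and any $\ell\le2n$, the map
\[
\ket{x,y,z}\mapsto\ket{x,y,z+xy\bmod2^\ell}
\]
has an ancilla-free NCT circuit with $O(n\log^2n\,(\log\log n)^3)$ gates and depth $(\log n)^{3+o(1)}$.
\end{theorem}
\begin{proof}
Cut $x$ and $y$ into $h$ blocks of at most $m=\lceil n/h\rceil$ bits, and add the $h^2$ shifted block products to $z$ in turn. Each will borrow $O(m)$ wires, with an absolute constant. For a large fixed $h$, the idle blocks of $x$ and $y$ supply these wires.

Fix two blocks. Cut each into $N=\lceil m/b\rceil$ digits of $b=\lceil\log_2n\rceil$ bits. Their product is $\sum_ic_i2^{bi}$, where $(c_i)$ is the convolution of the digit vectors and $0\le c_i<2^{3b}$.

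Take $w=\kappa+4b=O(\log n)$. A digit is added to a word by $b$ controlled increments, so the digit vectors are addable with $O(n\log n)$ gates. By Lemma~\ref{conv}, we can add $2^\kappa c_i$ to the $i$th word of a borrowed array, for all $i$ at once. Call this circuit $\mathcal U$.

Let $g_i$ be the top $4b$ bits of the $i$th word. Then $\mathcal U$ changes $g_i$ to $g_i'=g_i+c_i\bmod2^{4b}$. Let $t_i$ and $t_i'$ be the leading bits of $g_i$ and $g_i'$. Since $c_i<2^{4b-1}$, the sum wraps around exactly when $o_i=t_i(1-t_i')$ equals $1$. Therefore
\begin{equation}\label{lift}
\sum_ic_i2^{bi}=\sum_ig_i'2^{bi}-\sum_ig_i2^{bi}+\sum_io_i2^{b(i+4)}.
\end{equation}

Split each sum on the right according to $i\bmod4$. This gives twelve integers of $O(m)$ bits, in each of which the summands occupy disjoint positions. Each can be XORed into any register with $O(1)$ calls to $\mathcal U^{\pm1}$:
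\begin{itemize}
\item For the $g_i$, use CNOTs.
\item For the $g_i'$, apply $\mathcal U$, then CNOTs, then $\mathcal U^{-1}$.
\item For the $o_i$, borrow bits $e_i$. XOR $e_i(1-t_i')$ into the target between $\mathcal U$ and $\mathcal U^{-1}$, and then XOR $t_i$ into $e_i$. Doing this twice XORs $o_i$ into the target and restores $e_i$.
\end{itemize}
The borrowed array is restored after each of these circuits, so the twelve integers do not change. Twelve applications of Lemma~\ref{xor} add \eqref{lift} to the appropriate upper part of $z$.

If a word product costs $\mu$ gates, then $\mathcal U$ costs $O(n\mu+n\log n\log\log n)$. The whole circuit costs
\[
O(n\mu\log n+n\log^2n\log\log n).
\]
A schoolbook word product, with one borrowed wire, has $\mu=O(w^2)$. This already gives an ancilla-free multiplier with $O(n\log^3n)$ gates and polylogarithmic depth. Use that multiplier, at size $w$, for the word products. Then $\mu=O(w\log^3w)$, which gives the stated size.

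Word operations now have depth $(\log\log n)^{O(1)}$. The circuit $\mathcal U$ has $O(\log n\log\log n)$ batches of $O(\log n)$ layers of them. Lemma~\ref{xor} makes $O(\log n)$ calls and adds depth $O(\log^3n)$ for its ladders. This gives the stated depth.
\end{proof}

\section{Resource Estimation and Analysis}\label{resources}

\begin{theorem}\label{main}
There are ancilla-free qutrit circuits that XOR or add the result of each operation below into an arbitrary output register. They use
\begin{itemize}
\item $O(n\log n)$ gates for exact multiplication, division with remainder and integer square root;
\item $O(n\log^3n)$ gates for $e^x$ and $\arcsin\sqrt x$, with error below one unit in the last place whenever the result is in range.
\end{itemize}
With one more factor $\log\log n$ in size, the depth is $(\log n)^{c+o(1)}$. Here $c=2$ for multiplication, $3$ for division and square root, $5$ for the arcsine and $6$ for the exponential.
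\end{theorem}
\begin{proof}
The sizes follow from Theorem~\ref{compress} and Propositions~\ref{mul}, \ref{div} and~\ref{elem}, with $M(n)=n\log n$.

For the depths, take the second choice of $M$. The multiplier has transforms of depth $O(\log^2n)$ and $O(\log n\log\log n)$ batches of depth $O(\log n)$. Lemma~\ref{compose} does not change the exponent, and Lemma~\ref{newton} raises it by one. Proposition~\ref{atan} performs $O(\log n)$ divisions and evaluates $O(\log^2n)$ terms, each in $O(\log n)$ rounds of parallel multiplications. Its exponent is therefore $5$. The exponential adds one use of Lemma~\ref{newton}.
\end{proof}

The qubit circuits of Theorem~\ref{zero} have $O(\log n)$ halving steps, so their depth exponent is $c+1$.

\subsection{Comparative Analysis}

Table~\ref{table} compares the gate counts. Our multiplier matches the Harvey--van der Hoeven bound without any workspace. We do not claim that this is optimal, and a recent preprint announces a slightly smaller bound for Turing machines \cite{openai}. Our exponential and arcsine cost one factor $\log n$ more than Brent's algorithms \cite{brentagm} do with the same multiplier and unrestricted workspace.

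\begin{table}[h]
\centering
\caption{Gate counts. All circuits in the last two columns are ancilla-free. The bounds in the qutrit column also hold on qubits in the setting of Theorem~\ref{zero}.}
\label{table}
\begin{tabular}{|l|c|c|c|c|}
\hline
Operation & Saha et al.\ \cite{saha} & Other low-space circuits & Here, qutrits & Here, qubits, any output\\
\hline
Multiplication & $\Theta(n^2)$ & $O(n^{1+\epsilon})$, no ancilla \cite{kmy} & $O(n\log n)$ & $n(\log n)^{2+o(1)}$\\
Division & $\Theta(n^2)$ & $O(n^2)$ \cite{division} & $O(n\log n)$ & --\\
Square root & $\Theta(n^2)$ & -- & $O(n\log n)$ & --\\
Exponential & $\Omega(kn^2)$ & -- & $O(n\log^3n)$ & --\\
Arcsine & $\Omega(kn^2)$ & $O(n^2)$, $O(n)$ qubits \cite{cordic} & $O(n\log^3n)$ & --\\
\hline
\end{tabular}
\end{table}

We count all gates and make no claim of zero non-Clifford cost. The controlled ternary gates of the Toffoli decomposition are described as Clifford gates in \cite{saha}, but they cannot all be. A qutrit Clifford gate that permutes basis states is affine over $\mathbb F_3$, and no affine map restricts to the Toffoli gate.

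For derivative pricing, fix a contract with a fixed number of assets and dates, whose payoff is built from arithmetic operations and comparisons. The fixed-point computation from the Gaussian samples to \eqref{angle} is a fixed formula in lean tasks. By Lemma~\ref{compose} and Theorem~\ref{compress}, it takes $O(n\log^3n)$ gates on the sample and angle registers alone. No register is needed for the log-returns, the prices or the payoff. The constant depends on the contract and can grow quickly with the nesting depth of the formula.

\section{Error Analysis}\label{errors}

As in \cite{saha}, we measure success by the probability that no error occurs. Suppose each gate fails with probability at most $p_g$, and each wire relaxes during a layer with probability at most $p_r$. The union bound gives
\[
P_{\rm success}\ge1-p_g\cdot(\text{gates})-p_r\cdot(\text{wires})\cdot(\text{depth}).
\]
Our low-depth circuits have $O(n)$ wires, so both coefficients are $n(\log n)^{O(1)}$. Error rates of $1/(n(\log n)^{O(1)})$ therefore suffice for constant success probability. With independent gate failures at rate $p_g$, a circuit of quadratic size needs $p_g=O(n^{-2})$ by the same measure.

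The compressed input occupies the level $\ket2$ for most of the computation, so $p_r$ must reflect the shorter lifetime of that level. This changes the estimate by a constant factor. The circuits of Section~\ref{qubits} never leave the qubit levels.

\section{Conclusion}\label{conclusion}

We have shown that multiplication, division, square root, exponential and arcsine have ancilla-free circuits of quasi-linear size and polylogarithmic depth with intermediate qutrits. Qubits suffice for normalized operands when the output starts at zero, and for multiplication with any output. The constants are large, and we have neither simulated the circuits nor shown an advantage at the word lengths of present pricing estimates. Reducing these constants remains open. So does extending Theorem~\ref{mac} to the other operations.

\begin{thebibliography}{99}
\bibitem{chak} S. Chakrabarti et al., ``A threshold for quantum advantage in derivative pricing,'' \emph{Quantum} 5, 463, 2021.
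\bibitem{saha} A. Saha, T. Chatterjee, A. Chattopadhyay and A. Chakrabarti, ``Intermediate qutrit-based improved quantum arithmetic operations with application on financial derivative pricing,'' arXiv:2205.15822.
\bibitem{gokhale} P. Gokhale et al., ``Asymptotic improvements to quantum circuits via qutrits,'' ISCA 2019.
\bibitem{kmy} G. D. Kahanamoku-Meyer and N. Y. Yao, ``Fast quantum integer multiplication with zero ancillas,'' arXiv:2403.18006.
\bibitem{baker} J. M. Baker, C. Duckering and F. T. Chong, ``Efficient quantum circuit decompositions via intermediate qudits,'' arXiv:2002.10592.
\bibitem{adder} J. Nie, J. Tang, X. Sun and W. Zi, ``Ancilla-free optimal quantum adder,'' arXiv:2610.34446.
\bibitem{zalka} C. Zalka, ``Fast versions of Shor's quantum factoring algorithm,'' arXiv:quant-ph/9806084.
\bibitem{niess} J. Nie, Q. Zhu, M. Li and X. Sun, ``Quantum circuit design for integer multiplication based on Sch\"onhage--Strassen algorithm,'' \emph{IEEE Trans. CAD}, 2023.
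\bibitem{halpenny} D. Halpenny, A. Sireesh and P. Wallden, ``Fast, in-place, and ancilla-free quantum algorithms for integer multiplication and inversion,'' arXiv:2611.26605.
\bibitem{msw} A. Morrison Orozco, N. Sheffield and R. Williams, ``Computing faster with a full memory: Catalytic algorithms break time-space lower bounds,'' arXiv:2610.24377.
\bibitem{division} P. Mukhopadhyay, A. Gheorghiu and H. Krovi, ``Improved quantum circuits for division,'' arXiv:2603.18110.
\bibitem{liu} D. Liu et al., ``Exponentially compressed and garbage-free alias sampling for polynomial state preparation,'' arXiv:2610.03800.
\bibitem{haner} T. H\"aner, M. Roetteler and K. M. Svore, ``Optimizing quantum circuits for arithmetic,'' arXiv:1805.12445.
\bibitem{cordic} I. Burge, M. Barbeau and J. Garcia-Alfaro, ``Quantum CORDIC -- Arcsine on a budget,'' arXiv:2411.14434.
\bibitem{brentagm} R. P. Brent, ``Fast multiple-precision evaluation of elementary functions,'' \emph{J. ACM} 23, 1976.
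\bibitem{hvdh} D. Harvey and J. van der Hoeven, ``Integer multiplication in time $O(n\log n)$,'' \emph{Ann. of Math.} 193, 563--617, 2021.
\bibitem{ss} A. Sch\"onhage and V. Strassen, ``Schnelle Multiplikation gro{\ss}er Zahlen,'' \emph{Computing} 7, 1971.
\bibitem{wegener} I. Wegener, \emph{The Complexity of Boolean Functions}, Wiley--Teubner, 1987.
\bibitem{bennett} C. H. Bennett, ``Logical reversibility of computation,'' \emph{IBM J. Res. Dev.} 17, 1973.
\bibitem{hkp} H. J. Hoover, M. M. Klawe and N. J. Pippenger, ``Bounding fan-out in logical networks,'' \emph{J. ACM} 31, 1984.
\bibitem{vandaele} V. Vandaele, ``Asymptotically optimal quantum circuits for comparators and incrementers,'' arXiv:2603.12917.
\bibitem{remaud} M. Remaud and V. Vandaele, ``Ancilla-free quantum adder with sublinear depth,'' arXiv:2501.16802.
\bibitem{brent} R. P. Brent, ``The complexity of multiple-precision arithmetic,'' 1976, arXiv:1004.3608.
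\bibitem{yakhontov} S. V. Yakhontov, ``Time- and space-efficient evaluation of the complex exponential function using series expansion,'' arXiv:1208.2832.
\bibitem{mezzarobba} M. Mezzarobba, ``A note on the space complexity of fast D-finite function evaluation,'' arXiv:1209.5097.
\bibitem{ggr} P. Giorgi, B. Grenet and D. S. Roche, ``Generic reductions for in-place polynomial multiplication,'' ISSAC 2019.
\bibitem{hrs} T. H\"aner, M. Roetteler and K. M. Svore, ``Factoring using $2n+2$ qubits with Toffoli based modular multiplication,'' \emph{Quantum Inf. Comput.} 17, 2017.
\bibitem{benor} M. Ben-Or and R. Cleve, ``Computing algebraic formulas using a constant number of registers,'' \emph{SIAM J. Comput.} 21, 1992.
\bibitem{buhrman} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff and F. Speelman, ``Computing with a full memory: Catalytic space,'' STOC 2014.
\bibitem{dumas} J.-G. Dumas and B. Grenet, ``In-place accumulation of fast multiplication formulae,'' arXiv:2307.12712.
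\bibitem{gathen} J. von zur Gathen and J. Gerhard, \emph{Modern Computer Algebra}, 3rd ed., Cambridge University Press, 2013.
\bibitem{openai} OpenAI, ``Integer multiplication below $n\log n$,'' preprint, github.com/openai/math, 2026.
\end{thebibliography}
\end{document}
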